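\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\sd}{\Sigma\Delta}
\newcommand{\smin}{\sigma_{\min}}

\title[Sharp exponents for noise-shaping quantization]{Sharp exponents for
noise-shaping quantization of sub-Gaussian frame expansions and compressed
sensing measurements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Consider $m$ sub-Gaussian measurements of a signal, each quantized to one of
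$L\ge2$ levels by a feedback recursion of Sigma-Delta type that has no access
to the measurement vectors. We show that, with high probability, every vector
in the unit ball of $\R^k$ can be recovered with error at most
$(m/k)^3L^{C-m/k}$. This bound depends on the dimension only through $m/k$,
and no encoding can do better than $L^{-m/k}$. For $k$-sparse signals in
$\R^N$ and $m\gg k\log(N/k)$ we obtain the uniform error
$L^{-(1/2-o(1))m/k}$, and we prove that no noise-shaping scheme improves on
the constant $1/2$, whatever the decoder. If the non-zero entries are not too
small, a convex program followed by a linear map achieves $L^{-(1-o(1))m/k}$.
The main tool is a bound on the smallest singular value of almost square
matrices whose entries are geometrically weighted sub-Gaussian sums.
\end{abstract}
\keywords{Beta encoding, compressed sensing, noise shaping, quantization,
random frames, Sigma-Delta, sub-Gaussian matrices}
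\subjclass[2020]{94A12, 94A20, 42C15, 15B52}
\maketitle

\section{Introduction}

\subsection{Main problem}
A signal $x$ from a bounded set $\X\subset\R^N$ is observed through $m$ linear
measurements $y=\Phi x$. A \emph{quantization scheme} $\Q$ replaces $y$ by a
word $q\in\A^m$ over an alphabet $\A$ with $L$ elements, and a \emph{decoder}
computes an estimate $\hat x$ from $q$ and $\Phi$. We study schemes that treat
the measurements one at a time, feed earlier rounding errors back linearly,
and make no use of $\Phi$. These are the \emph{noise-shaping} schemes, of which
Sigma-Delta ($\sd$) quantizers are the best known. The question is how small
the worst-case error $\sup_{x\in\X}\|x-\hat x\|_2$ can be made for a given
alphabet, including the one-bit alphabet $L=2$.

Throughout, $k$ is the dimension or the sparsity of the signal, $m\ge k$, and
$\lambda:=m/k$ is the \emph{oversampling rate}.

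\subsection{Finite frame setting}
Here $\X$ is the unit ball of $\R^k$, and the measurement matrix is denoted by
$E$. Covering this ball by $L^m$ balls requires a radius of at least
$L^{-\lambda}$, so no method has a worst-case error below $L^{-\lambda}$.

\subsubsection{Sigma-Delta quantization}
Rounding each coefficient separately cannot give decay faster than
$\lambda^{-1}$ \cite{GVT}. G\"unt\"urk et al.\ \cite{GLPSY} obtained arbitrary
polynomial rates for Gaussian frames from $\sd$ schemes of high order. Krahmer,
Saab and Y{\i}lmaz \cite{KSY}, whose theorems are our starting point, treated
all sub-Gaussian frames. With the coarse schemes of \cite{G,DGK} they proved an
error bound of order $\sqrt k\,e^{-c\sqrt\lambda}$, which fails with
probability at most $3e^{-c\sqrt{mk}}$.

\subsubsection{Beta encoding}
The strongest result known to us is due to Chou and G\"unt\"urk
\cite[Theorem 1.1]{CG}, who replaced the $\sd$ filter by a bank of beta
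encoders. For Gaussian frames and $\eta\in(0,1)$ they obtained the error
\begin{equation}\label{eq:CG}
\sqrt k\,L^{-(1-\eta)\lambda}
\end{equation}
with a linear decoder and with probability $1-e^{-c\eta^2m}$, provided
$k\ge4/\eta$ and $\lambda\ge C\eta^{-2}\log\lambda$. They also give variants of
this theorem and discuss sub-Gaussian frames. The factor $\sqrt k$ in
\eqref{eq:CG} arises because the range of the quantizer must accommodate the
largest possible frame coefficient. Neither \eqref{eq:CG} nor the bound of
\cite{KSY} says anything when $k\to\infty$ with $\lambda$ and $L$ fixed.

\subsection{Compressed sensing setting}
Let $\Sigma_k^N$ be the set of vectors in $\R^N$ with at most $k$ non-zero
entries. For $0\le\tau\le1$ put
\[
\X_\tau:=\{z\in\Sigma_k^N:\ \|z\|_2\le1,\
|z_j|\ge\tau\text{ whenever }z_j\ne0\},
\]
so that $\X_0$ consists of all $k$-sparse vectors in the unit ball.

The decoder of \cite{GLPSY,KSY} first finds the support and then applies a
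dual frame. With $\sd$ schemes it gives polynomial decay in $\lambda$ on
$\X_\tau$, and it can also be used with beta encoders \cite{CGKSY}. Its first
stage needs a step size of order $\tau$, which rules out coarse alphabets.
Saab, Wang and Y{\i}lmaz \cite{SWY} removed this restriction and obtained
root-exponential decay in $\lambda/\log(N/k)$. Decay of the form
\begin{equation}\label{eq:known}
\exp\big(-c\lambda/\log(N/k)\big)
\end{equation}
is achieved by beta encoding with $\ell_1$-minimization; see
\cite{Chou,CGKSY,Huynh}, and \cite{HS} for structured matrices with additional
logarithms. Baraniuk et al.\ \cite{BFNPW} also reach \eqref{eq:known}, using
thresholds that the encoder computes from $\Phi$. We know of no better uniform
rate for noise shaping with a fixed alphabet. Outside this class, Boufounos
\cite{B} obtained an exponent proportional to $\lambda$ for Gaussian matrices,
by means of a finely periodic scalar quantizer and a combinatorial decoder.

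\subsection{Contributions}
We remove the logarithm from \eqref{eq:known} and find the best constant in the
exponent. The following statement summarizes Theorems \ref{thm:cs},
\ref{thm:fast} and \ref{thm:lower}. Here and below, constants depend only on
the sub-Gaussian parameter.

\begin{theorem}\label{thm:introcs}
Let $\Phi$ be an $m\times N$ sub-Gaussian matrix, let $N\ge2k$ and $L\ge2$, and
suppose that $\lambda\ge C\gamma$, where $\gamma=\log(eN/k)$.
\begin{enumerate}
\item[(i)] For each $\tau\in[0,1]$ there are a noise-shaping scheme and a
decoder such that, with high probability, all $z\in\X_\tau$ satisfy
\[
\|z-\hat z\|_2\le L^{C\sqrt{\gamma\lambda}}
\min\{L^{-\lambda/2},\ \tau^{-1}L^{-\lambda}\}.
\]
\item[(ii)] If $0<\tau\le k^{-1/2}$, the error
$L^{C\sqrt{\gamma\lambda}}(\lambda/\tau)^{C\gamma}L^{-\lambda}$ is achieved by
$\ell_1$-minimization followed by a linear map.
\item[(iii)] If $\Phi$ is Gaussian, $\tau\le1/(4\sqrt k)$, $k\to\infty$ and
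$\lambda/\log N\to\infty$, then no noise-shaping scheme and no decoder improve
on {\rm(i)} by more than a factor $L^{o(\lambda)}$.
\end{enumerate}
\end{theorem}

For frames we come within a power of $\lambda$ of the covering bound, in every
dimension. Theorem~\ref{thm:frame} gives the full trade-off between error and
probability.

\begin{theorem}\label{thm:introframe}
Let $E$ be an $m\times k$ sub-Gaussian matrix, let $L\ge2$ and $\lambda\ge C$.
There is a noise-shaping scheme such that, with probability at least $0.99$, the
solutions $\hat x$ of a convex feasibility problem satisfy
\[
\|x-\hat x\|_2\le\lambda^3L^{C-\lambda}\qquad\text{for all }\|x\|_2\le1 .
\]
\end{theorem}

Our quantizers are built from the beta encoders of \cite{CG}. They run the
recursion of the coarse $\sd$ schemes in \cite{KSY}, but their filter has a
single tap and is not a $\sd$ filter of positive order. Three ingredients
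are added.

First, we bound the smallest singular value of an almost square condensed
frame with a failure probability small enough for a union bound over all
supports (Proposition~\ref{prop:square}). The general estimate of \cite{RV09}
has a term $e^{-ck}$ in its probability, which is too large for this. Second,
we let some of the encoders overload, which removes the factor $\sqrt k$. For
memoryless quantizers, the idea of tolerating saturated measurements appears in
\cite{LBDB}. Third, for the lower bound, we show that every noise-shaping scheme
obeys the same constraint on products of singular values
(Proposition~\ref{prop:H}).

\begin{remark}
The decoder in Theorem~\ref{thm:introcs}(i) searches over supports. We do not
improve \eqref{eq:known} on all of $\X_0$ with an efficient decoder, and
Remark~\ref{rem:hard} describes an obstacle to doing so. All results concern
noiseless measurements and exact arithmetic.
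\end{remark}

\subsection{Organization}
Section~\ref{sec:ns} describes the quantizers and contains the deterministic
estimates. Section~\ref{sec:subg} collects facts about sub-Gaussian matrices.
In Section~\ref{sec:main} we estimate the singular values of condensed frames,
deduce the error bounds, and prove the lower bound.

\section{Noise-shaping quantization}\label{sec:ns}

For an integer $L\ge2$ and a step size $\delta>0$ let
\[
\A=\{(2j-L-1)\delta/2:\ j=1,\dots,L\},
\]
and let $Q$ round to the nearest point of $\A$, with ties rounded up. Thus $L$
counts all levels, whereas their number is $2L$ in \cite{KSY}. Given a strictly
lower triangular $m\times m$ matrix $G$, define $q=\Q(y)$ by
\begin{equation}\label{eq:rec}
w_i=y_i+(Gv)_i,\qquad q_i=Q(w_i),\qquad v_i=w_i-q_i .
\end{equation}
Then $y-q=Hv$, where $H:=I-G$.

\begin{definition}\label{def:ns}
The recursion \eqref{eq:rec} is a \emph{noise-shaping scheme} if $G$ and
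$\delta$ do not depend on the measurement matrix or the signal, and
$\max_i\sum_j|G_{ij}|\le L$. A vector $y$ is \emph{consistent} with
$q\in\A^m$ if \eqref{eq:rec} outputs $q$ for some way of breaking ties.
\end{definition}

The bound on $G$ is weaker than the usual stability criterion
$\max_i\sum_j|G_{ij}|+2\|y\|_\infty/\delta\le L$. The definition therefore
covers the greedy and coarse $\sd$ schemes of \cite{KSY} and the schemes of
\cite{CG}.

Consistency means that $v=H^{-1}(y-q)$ satisfies $v_i\le\delta/2$ whenever
$q_i\ne\max\A$, and $v_i\ge-\delta/2$ whenever $q_i\ne\min\A$. These are at most
$2m$ linear inequalities in $y$, and they hold even if the quantizer is
overloaded. Reconstruction from such inequalities is classical; see \cite{GVT}.

\subsection{Beta schemes}
Let $\lambda\ge4$. For an \emph{amplitude} $\mu>0$ we set, essentially as in
\cite{CG},
\begin{equation}\label{eq:beta}
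\beta=L(1-1/\lambda)\in[3/2,L),\qquad\delta=2\mu\lambda/L .
\end{equation}
A \emph{chain} is an increasing sequence $i_1<i_2<\cdots$ in $\{1,\dots,m\}$.
The \emph{beta scheme} of a family of disjoint chains has
$G_{i_{t+1},i_t}=\beta$ along each chain, and all other entries of $G$ are zero.

Take $\ell$ of these chains, each of length at least $n$. Their
\emph{condensation matrix of depth $n$} is the matrix $V\in\R^{\ell\times m}$
whose row for the chain $(i_t)$ is the functional
\[
y\mapsto\frac1\varsigma\sum_{t=1}^n\beta^{1-t}y_{i_t},\qquad
\varsigma:=\Big(\sum_{t=1}^n\beta^{2-2t}\Big)^{1/2}\in[1,3/2].
\]
The rows of $V$ are unit vectors with disjoint supports.

\subsection{Error analysis}
The first estimate is that of \cite{CG}, stated for a single chain.

\begin{lemma}\label{lem:chain}
Let $n\le\lambda$ and let $y$ be consistent with $q$. If $|y_i|\le\mu$ at the
first $n$ indices of a chain, then the corresponding entry of $V(y-q)$ is at
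most $4\mu\lambda L^{-n}$ in absolute value.
\end{lemma}

\begin{proof}
If $|w_i|\le L\delta/2$, then $|v_i|\le\delta/2$. Since
$\mu+\beta\delta/2=L\delta/2$, induction gives $|v_{i_t}|\le\delta/2$ for
$t\le n$. The sum $\sum_{t\le n}\beta^{1-t}(y_{i_t}-q_{i_t})$ telescopes to
$\beta^{1-n}v_{i_n}$. Finally, $\beta^{1-n}\le4L^{1-n}$ because
$(1-1/\lambda)^{-\lambda}\le4$.
\end{proof}

The second estimate limits how many directions a scheme can resolve finely.
Singular values are listed in decreasing order.

\begin{proposition}\label{prop:H}
For any noise-shaping scheme, the numbers $W_i:=\max\{1,\sigma_i(H^{-1})\}$
satisfy $W_1\cdots W_j\le m^jL^m$ for $1\le j\le m$.
\end{proposition}

\begin{proof}
The product equals $\prod_{i\le j'}\sigma_i(H^{-1})$ for some $0\le j'\le j$.
This is the spectral norm of the matrix of $j'\times j'$ minors of $H^{-1}$,
which has $\binom m{j'}\le m^j$ rows and columns. So it suffices to bound every
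minor by $L^m$.

Give the edge $a\to b$, for $a>b$, the weight $G_{ab}$. Since
$H^{-1}=\sum_{s\ge0}G^s$, the entry $(H^{-1})_{ab}$ is the total weight of the
paths from $a$ to $b$, where weights multiply along a path. By the
Lindstr\"om--Gessel--Viennot lemma \cite{Li,GV}, the minor with rows $I$ and
columns $J$ is a signed sum of the weights of the families of vertex-disjoint
paths that join $I$ to $J$. Such a family has at most $m$ edges. Its weight is
therefore at most $L^m\prod(|G_{ab}|/L)$ in absolute value, the product running
over its edges.

The numbers $|G_{ab}|/L$ are the transition probabilities of a random walk with
killing. Start independent walks at the points of $I$, and stop each at its
first visit to $J$. A path in a disjoint family meets $J$ only at its end, so
the product above is the probability that the stopped walks trace out that
family. These events are disjoint, and their probabilities sum to at most one.
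\end{proof}

\section{Sub-Gaussian random matrices}\label{sec:subg}

\begin{definition}
A random variable $\xi$ is \emph{$K$-sub-Gaussian} if
$\E e^{t\xi}\le e^{K^2t^2/2}$ for all $t\in\R$. A matrix is \emph{sub-Gaussian}
if its entries are independent and $K$-sub-Gaussian, with mean zero and
variance one.
\end{definition}

Up to the value of the parameter, this is the class considered in \cite{KSY}.
We fix $K\ge1$. The constants $C_1,C_2,\ldots\ge1$ depend only on $K$; in
particular they do not depend on $L$. We write $\|\cdot\|$ for the spectral
norm, $A_J$ for the submatrix of $A$ with columns in $J$, and
$A^\dagger=(A^*A)^{-1}A^*$.

A combination of independent $K$-sub-Gaussian variables whose coefficients form
a unit vector is again $K$-sub-Gaussian. Hence $VE$ is sub-Gaussian whenever $E$
is sub-Gaussian and $V$ is a condensation matrix.

\begin{lemma}\label{lem:norm}
Let $B$ be an $a\times b$ matrix of the form $UA$, where $A$ is sub-Gaussian and
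$U$ is deterministic with orthonormal rows. Then
$\P(\|B\|>t)\le9^{a+b}e^{-t^2/(8K^2)}$ for $t>0$.
\end{lemma}

\begin{proof}
The two unit spheres have $1/4$-nets of sizes at most $9^a$ and $9^b$, and
$\|B\|$ is at most twice the maximum of $\langle u,Bx\rangle$ over these nets.
Each $\langle u,Bx\rangle$ is $K$-sub-Gaussian.
\end{proof}

We use two further results from the literature.

\begin{theorem}[{\cite[Theorems 9.2 and 6.12]{FR}}]\label{thm:rip}
Let $A$ be an $\ell\times N$ sub-Gaussian matrix, let $1\le s\le N$, and suppose
$\ell\ge C_1s\log(eN/s)$. With probability at least $1-2e^{-\ell/C_1}$,
\begin{equation}\label{eq:rip}
\tfrac12\ell\|x\|_2^2\le\|Ax\|_2^2\le\tfrac32\ell\|x\|_2^2
\qquad\text{for all }x\in\Sigma_s^N .
\end{equation}
If \eqref{eq:rip} holds with $s=2k$, if $z\in\Sigma_k^N$, and if
$\|Az-b\|_2\le\varepsilon\sqrt\ell$, then every minimizer $z^\#$ of $\|x\|_1$
subject to $\|Ax-b\|_2\le\varepsilon\sqrt\ell$ satisfies
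$\|z-z^\#\|_2\le C_2\varepsilon$.
\end{theorem}

\begin{theorem}[{\cite[Corollary 1.4]{RV15}}]\label{thm:rv}
Let $X\in\R^\ell$ have independent coordinates with
$\sup_a\P(|X_i-a|\le t)\le\rho$ for all $i$. If $P$ is an orthogonal projection
of rank $d$, then $\P(\|PX\|_2\le t\sqrt d)\le(C_3\rho)^d$.
\end{theorem}

\section{Main results}\label{sec:main}

\subsection{Estimates of singular values and operator norms}
In this subsection $A=VE$, where $E$ is a sub-Gaussian matrix with $m$ rows and
$V$ is the condensation matrix of depth $n$ of $\ell$ chains. The entries of $E$
may have large atoms. We first show that condensation spreads these out, down to
the scale $L^{-n}$.

\begin{lemma}\label{lem:ac}
There is $\theta\in(0,1]$, depending only on $K$, with the following property.
For every unit vector $x$, the coordinates of $Ax$ are independent, and each of
them, say $X$, satisfies
\[
\sup_a\P\big(|X-a|\le L^{-j}/4\big)\le e^{-\theta j},\qquad j=1,\dots,n.
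\]
\end{lemma}

\begin{proof}
Independence holds because the chains are disjoint. We have
$\varsigma X=\sum_{t\le n}\beta^{1-t}\xi_t$, where the $\xi_t$ are independent
and $K$-sub-Gaussian with variance one. Let $\xi_t',\xi_t''$ be independent
copies of $\xi_t$, let $\epsilon_t$ be independent random signs, and put
$D_t=(\xi_t'-\xi_t'')/2$. Without changing the distribution, we may take
$\xi_t=(\xi_t'+\xi_t'')/2+\epsilon_tD_t$.

Now $\E D_t^2=1/2$, and $\E D_t^4$ is bounded in terms of $K$. By the
Paley--Zygmund and Chebyshev inequalities there are $\rho>0$ and $R\ge1$,
depending only on $K$, with $\P(1/2\le|D_t|\le R)\ge\rho$. Fix an integer $g$
with $(3/2)^g\ge4R+1$. Call $t$ \emph{active} if $t\le j$, $t\equiv1\pmod g$ and
$1/2\le|D_t|\le R$, and let $Z$ be the number of active indices.

Condition on all $\xi_t',\xi_t''$ and on the signs at the inactive indices. Two
choices of the active signs that first differ at $t$ give values of
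$\varsigma X$ whose distance is at least
\[
\beta^{1-t}\Big(1-\frac{2R}{\beta^g-1}\Big)\ge\frac{\beta^{1-j}}2\ge L^{-j}.
\]
As $\varsigma\le3/2$, at most one choice puts $X$ in a given interval of length
$L^{-j}/2$. The probability in question is thus at most
$\E2^{-Z}\le(1-\rho/2)^{j/g}$, and we may take $\theta=\rho/(2g)$.
\end{proof}

A net argument now handles tall matrices.

\begin{lemma}\label{lem:tall}
Let $U$ be a deterministic $d\times\ell$ matrix with orthonormal rows, and
suppose $A$ has $b\le\max\{1,\theta d/(16\log L)\}$ columns. For all integers
$C_4\le j\le n$,
\[
\P\big(\smin(UA)\le L^{-j}\sqrt d/8\big)\le e^{-\theta jd/2}.
\]
\end{lemma}

\begin{proof}
We take $C_4$ large enough for each of the following inequalities. The sphere
$S^{b-1}$ has an $L^{-2j}$-net with at most $e^{\theta jd/4}$ points. Indeed,
two points suffice if $b=1$, and otherwise
$(3L^{2j})^b\le L^{4jb}\le e^{\theta jd/4}$. By Lemma~\ref{lem:ac} and
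Theorem~\ref{thm:rv} with $P=U^*U$, each point $x$ of the net satisfies
$\|UAx\|_2>L^{-j}\sqrt d/4$ except with probability $(C_3e^{-\theta j})^d$.
Since $b\le d$, Lemma~\ref{lem:norm} gives
\[
\P\big(\|UA\|>L^j\sqrt d/8\big)\le9^{2d}e^{-4^jd/(512K^2)}\le e^{-jd}.
\]
Outside these events,
$\smin(UA)>L^{-j}\sqrt d/4-L^{-2j}\|UA\|\ge L^{-j}\sqrt d/8$. Their total
probability is at most $C_3^de^{-3\theta jd/4}+e^{-jd}\le e^{-\theta jd/2}$.
\end{proof}

For almost square matrices we borrow two ideas from \cite{RV09}: we project a
group of columns away from the others, and we treat sparse vectors separately.

\begin{proposition}\label{prop:square}
Suppose that $A$ has $p$ columns and $\ell=p+d-1$ rows, where $1\le d\le p$. For
all integers $C_5\le j\le n$,
\[
\P\big(\smin(A)\le L^{-2j}d/\sqrt p\big)\le e^{-\theta jd/5}.
\]
\end{proposition}

\begin{proof}
Let $b=\max\{1,\lfloor\theta d/(16\log L)\rfloor\}$. Split the columns into
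\[
h=\lceil p/b\rceil\le\frac{64\,p\log L}{\theta d}
\]
groups of size at most $b$. For a group $J$, the columns outside $J$ span a
space of dimension at most $p-1$. So there is a $d\times\ell$ matrix $U^{J}$
with orthonormal rows, depending only on $A_{J^c}$, such that $U^{J}A_{J^c}=0$.

Put $\zeta=L^{-j}\sqrt d/8$, and call $J$ \emph{bad} if
$\smin(U^{J}A_J)\le\zeta$. The columns of $A$ are independent, so by
Lemma~\ref{lem:tall} each group is bad with probability at most
$\varepsilon:=e^{-\theta jd/2}$. Let $B$ be the union of the bad groups; then
$\E|B|\le\varepsilon p$. If $J$ is not bad, every $x\in\R^p$ satisfies
$\|Ax\|_2\ge\|U^{J}A_Jx_J\|_2\ge\zeta\|x_J\|_2$. Hence
\begin{equation}\label{eq:good}
\|x_{B^c}\|_2\le\zeta^{-1}\sqrt h\,\|Ax\|_2 .
\end{equation}

Choose $\kappa\in(0,1)$ with $C_1\kappa\log(e/\kappa)\le1$. Let $\mathcal E$ be
the event that $\|A\|\le7K\sqrt\ell$ and that
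$\|Au\|_2\ge\frac12\sqrt\ell\|u\|_2$ for all $u$ with at most $\kappa p$
non-zero entries. By Lemma~\ref{lem:norm} and Theorem~\ref{thm:rip},
$\P(\mathcal E^c)\le3e^{-p/C_1}$. If $\mathcal E$ holds and $|B|\le\kappa p$,
then
\[
\|x_B\|_2\le\frac2{\sqrt\ell}\|A_Bx_B\|_2
\le\frac2{\sqrt\ell}\|Ax\|_2+14K\|x_{B^c}\|_2 .
\]
With \eqref{eq:good} and $\zeta\le\sqrt\ell$, this gives
$\|x\|_2\le17K\zeta^{-1}\sqrt h\,\|Ax\|_2$. If $B=\emptyset$, the same
inequality follows from \eqref{eq:good} alone. In either case, for $C_5$ large
enough,
\[
\smin(A)\ge\frac{\sqrt\theta\,L^{-j}}{1088K\sqrt{\log L}}\cdot\frac d{\sqrt p}
>L^{-2j}\frac d{\sqrt p}.
\]
By Markov's inequality, the probability that neither case occurs is at most
\begin{align*}
\P(|B|>\kappa p)+\P(\{B\ne\emptyset\}\cap\mathcal E^c)
&\le\varepsilon/\kappa+\min\{\varepsilon p,\,3e^{-p/C_1}\}\\
&\le\varepsilon/\kappa+\sqrt{3C_1\varepsilon}.
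\end{align*}
In the last step we bounded the minimum by the geometric mean. For $C_5$ large
enough, the result is at most $e^{-\theta jd/5}$.
\end{proof}

All our upper bounds come from the next proposition. Part (i) does not assume
that the measurements lie within the amplitude of the scheme.

\begin{proposition}\label{prop:key}
Let $\nu\ge1$, $d=\lceil\nu k/\lambda\rceil$ and $k\le p\le2k$, and let $E$ be
an $m\times p$ sub-Gaussian matrix. Consider a beta scheme with amplitude
$\mu\ge\lambda$. Let $V$ be the condensation matrix of depth $n$ of
$\ell=p+3(d-1)$ of its chains, where $C_6\nu\le n\le\lambda$. With probability
at least $1-e^{-\nu d}$, the matrix $VE$ has rank $p$ and the following hold for
all $x,x'\in\R^p$.
\begin{enumerate}
\item[(i)] If $\|x\|_2,\|x'\|_2\le1$ and $Ex$, $Ex'$ are consistent with the
same word, then $\|x-x'\|_2\le\mu\lambda^2L^{C_6\nu-n}$.
\item[(ii)] If $\|Ex\|_\infty\le\mu$ and $q=\Q(Ex)$, then
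$\|x-(VE)^\dagger Vq\|_2\le\mu\lambda^2L^{C_6\nu-n}$.
\end{enumerate}
\end{proposition}

\begin{proof}
Since $\lambda\ge C_6\nu$, we may assume that $\lambda$ exceeds any given
constant. Put $r=\lceil d/\sqrt\lambda\rceil$. Then
\[
r\le d\le k\le\lambda d\le\lambda^{3/2}r,\qquad\ell\le5k .
\]

(I) \emph{Few coefficients are large.} Only $\ell n$ rows of $E$ enter $VE$. By
Lemma~\ref{lem:norm}, the probability that some $r$ of them form a matrix of
norm greater than $\lambda\sqrt r$ is at most
\[
\binom{\ell n}r9^{r+p}e^{-\lambda^2r/(8K^2)}
\le\Big(5e\lambda^{5/2}\,9^{3\lambda^{3/2}}e^{-\lambda^2/(8K^2)}\Big)^r
\le e^{-\lambda^2r/(16K^2)} .
\]
This is at most $e^{-2\nu d}$, because $\lambda^2r\ge\sqrt\lambda\,\nu d$.
Outside this event, for every $x$ in the unit ball, at most $r-1$ of these
$\ell n$ coefficients of $Ex$ exceed $\lambda$ in absolute value.

(II) \emph{Any $2(r-1)$ chains can be discarded.} For each set $R$ of $2(r-1)$
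chains, fix $p+d-1$ of the $\ell$ chains outside $R$. This is possible because
$r\le d$. Let $V^R$ be their condensation matrix of depth $n$. Since
$2(r-1)\le2d/\sqrt\lambda$ and $(e\ell/a)^a$ increases for $0<a\le\ell$, the
number of sets $R$ is at most
\[
(7\lambda^{3/2})^{2d/\sqrt\lambda}\le e^d .
\]
Let $j=\lceil\max\{C_5,15/\theta\}\nu\rceil$, and take $C_6$ so large that
$2j+6\le C_6\nu$. By Proposition~\ref{prop:square}, except with probability
$e^de^{-3\nu d}\le e^{-2\nu d}$,
\begin{equation}\label{eq:erase}
\smin(V^RE)\ge L^{-2j}\frac d{\sqrt p}\ge\frac{L^{-2j}\sqrt\ell}{5\lambda}
\qquad\text{for all }R.
\end{equation}

(III) \emph{Conclusion.} The two exceptional events have total probability at
most $2e^{-2\nu d}\le e^{-\nu d}$. Suppose that neither occurs. Given $x,x'$ as
in (i), step (I) provides a set $R$ such that both $Ex$ and $Ex'$ are bounded by
$\mu$ at all indices that enter $V^R$. Lemma~\ref{lem:chain} gives
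$\|V^RE(x-x')\|_2\le8\sqrt\ell\,\mu\lambda L^{-n}$. By \eqref{eq:erase},
\[
\|x-x'\|_2\le40\mu\lambda^2L^{2j-n}\le\mu\lambda^2L^{C_6\nu-n}.
\]
Adding rows does not decrease $\smin$, so \eqref{eq:erase} also holds for $VE$.
Part (ii) follows from Lemma~\ref{lem:chain} and the identity
$x-(VE)^\dagger Vq=(VE)^\dagger V(Ex-q)$.
\end{proof}

For linear reconstruction we need an amplitude that is never exceeded.

\begin{lemma}\label{lem:amp}
Let $\Phi$ be an $m\times N$ sub-Gaussian matrix, let $N\ge k$, and suppose
$\lambda\ge\max\{64K^2,\log(eN/k)\}$. With probability at least $1-e^{-m}$, we
have $\|\Phi z\|_\infty\le\lambda\sqrt k$ for all $z\in\X_0$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:norm} to all $1\times k$ submatrices. The failure
probability is at most
$m\binom Nk9^{k+1}e^{-\lambda m/(8K^2)}\le e^{7m}e^{-8m}$.
\end{proof}

\subsection{Exponential accuracy for sub-Gaussian frames}

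\begin{theorem}\label{thm:frame}
Let $E$ be an $m\times k$ sub-Gaussian matrix, let $L\ge2$ and
$1\le\nu\le\lambda/C_7$. Put $d=\lceil\nu k/\lambda\rceil$ and $\ell=k+3(d-1)$.
Quantize $y=Ex$ by
\[
q_i=Q(y_i+\beta v_{i-\ell}),\qquad v_i=y_i+\beta v_{i-\ell}-q_i,
\]
where $v_i=0$ for $i\le0$ and $\beta,\delta$ are given by \eqref{eq:beta}.
\begin{enumerate}
\item[(i)] Let $\mu=\lambda$. With probability at least $1-e^{-\nu d}$, for
every $x$ in the unit ball, every $\hat x$ in the unit ball for which $E\hat x$
is consistent with $q$ satisfies
\[
\|x-\hat x\|_2\le\lambda^3L^{C_7\nu-\lambda}.
\]
\item[(ii)] Let $\mu=\lambda\sqrt k$. With probability at least
$1-e^{-\nu d}-e^{-m}$, there is a left inverse $F$ of $E$ such that
$\|x-Fq\|_2\le\sqrt k\,\lambda^3L^{C_7\nu-\lambda}$ for every $x$ in the unit
ball.
\end{enumerate}
\end{theorem}

\begin{proof}
This is the beta scheme whose chains are the residue classes modulo $\ell$. Each
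has length at least $n=\lfloor m/\ell\rfloor$. Since
$k\le\ell\le k(1+3\nu/\lambda)$, we have
$\lambda\ge n\ge\lambda-3\nu-1\ge\lambda-4\nu$. With $C_7=C_6+4$ this gives
$n\ge C_6\nu$, and Proposition~\ref{prop:key}(i) with $p=k$ proves (i). For
(ii), take $F=(VE)^\dagger V$ and combine Proposition~\ref{prop:key}(ii) with
Lemma~\ref{lem:amp} for $N=k$; we may assume that $C_6\ge64K^2$.
\end{proof}

\begin{remark}
The choice $\nu=5$ gives Theorem~\ref{thm:introframe}. The choice
$\nu=\lambda^{3/4}$ gives the error $L^{-\lambda+O(\lambda^{3/4})}$ with failure
probability $e^{-\sqrt{mk}}$, the confidence level of \cite{KSY}. If $\eta<1$
and $\eta\lambda\ge\max\{2C_7,6\log_2\lambda\}$, then $\nu=\eta\lambda/(2C_7)$
gives $L^{-(1-\eta)\lambda}$ with failure probability $e^{-c\eta^2m}$. This is
\eqref{eq:CG} without the factor $\sqrt k$, for a wider range of $\eta$ and for
all sub-Gaussian frames, at the price of a convex rather than a linear decoder.
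\end{remark}

\subsection{Exponential accuracy for compressed sensing quantization}
About $2k$ chains are needed to tell two supports apart, but only about $k$ to
locate a signal on a known support. We therefore use chains of two lengths.

\begin{theorem}\label{thm:cs}
Let $\Phi$ be an $m\times N$ sub-Gaussian matrix, let $N\ge2k$, $L\ge2$ and
$0\le\tau\le1$, and suppose that $\log(eN/k)\le\gamma\le\lambda/C_8$. There is a
beta scheme such that, with probability at least $1-e^{-\gamma k}$,
\[
\|z-\hat z\|_2\le L^{C_8\sqrt{\gamma\lambda}}
\min\{L^{-\lambda/2},\ \tau^{-1}L^{-\lambda}\}
\]
for all $z,\hat z\in\X_\tau$ such that $\Phi\hat z$ is consistent with
$\Q(\Phi z)$.
\end{theorem}

\begin{proof}
Set
\begin{equation}\label{eq:nu}
\nu=2\sqrt{\gamma\lambda},\qquad d=\lceil\nu k/\lambda\rceil,\qquad
\ell_1=k+3(d-1).
\end{equation}
Then $\nu d\ge4\gamma k$. By taking $C_8$ large, we make $\nu/\lambda$ as small
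as we wish and ensure that $\lambda^3\le L^\nu$. Define
\begin{align*}
M&=\lfloor\lambda-3\nu\rfloor,&
n_*&=\lfloor\log_L(1/\tau)+(C_6+1)\nu\rfloor+1,\\
n_2&=\min\{n_*,\lfloor M/2\rfloor\},& n_1&=M-n_2,
\end{align*}
with $n_*=\infty$ if $\tau=0$. Then $C_6\nu\le n_2\le n_1\le\lambda$. Use the
amplitude $\mu=\lambda$, with $\ell_1$ chains of length $n_1$ and $k$ chains of
length $n_2$. There is room for them, since
\[
\ell_1n_1+kn_2\le kM+3(d-1)\lambda\le k(M+3\nu)\le m .
\]

Apply Proposition~\ref{prop:key} to each $\Phi_T$ with $|T|=2k$, using all the
chains at depth $n_2$. Apply it also to each $\Phi_T$ with $|T|=k$, using the
first $\ell_1$ chains at depth $n_1$. The total failure probability is at most
\[
\Big(\binom N{2k}+\binom Nk\Big)e^{-4\gamma k}
\le e^{-2\gamma k}+e^{-3\gamma k}\le e^{-\gamma k}.
\]
Let $z,\hat z$ be as in the statement. Both are supported in one set of size
$2k$, so
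\begin{equation}\label{eq:coarse}
\|z-\hat z\|_2\le L^{(C_6+1)\nu-n_2}.
\end{equation}
If $n_2=n_*$, the right-hand side is less than $\tau$. Then $z$ and $\hat z$
have the same support, and \eqref{eq:coarse} holds with $n_1$ in place of $n_2$.
Otherwise $n_2=\lfloor M/2\rfloor\ge n_1-1$. In both cases
$\|z-\hat z\|_2\le L^{(C_6+2)\nu-n_1}$. The theorem follows from
\[
n_1\ge\max\{M/2,\,M-n_*\}
\ge\max\{\lambda/2,\ \lambda-\log_L(1/\tau)\}-(C_6+6)\nu.\qedhere
\]
\end{proof}

Next we adapt the two-stage decoder of \cite{GLPSY} to arbitrary alphabets. The
support is found from many short chains, which use only a small fraction of the
measurements.

\begin{theorem}\label{thm:fast}
Let $\Phi$ be an $m\times N$ sub-Gaussian matrix, let $N\ge2k$, $L\ge2$,
$0<\tau\le k^{-1/2}$ and $\gamma\ge\log(eN/k)$. Suppose that
\[
\omega:=\sqrt{\gamma\lambda}+\gamma\log_L(\lambda/\tau)\le\lambda/C_9 .
\]
There are a beta scheme and a decoder, consisting of one $\ell_1$-minimization
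and one least squares problem, such that with probability at least
$1-e^{-\gamma k}$,
\[
\|z-\hat z\|_2\le L^{C_9\omega-\lambda}\qquad\text{for all }z\in\X_\tau .
\]
\end{theorem}

\begin{proof}
The hypothesis implies $\lambda\ge C_9^2\gamma$. Take $\nu,d,\ell_1$ from
\eqref{eq:nu}, and put
\begin{align*}
\mu&=\lambda\sqrt k,& n_0&=\lfloor\log_L(8C_2\mu\lambda/\tau)\rfloor+1,\\
\ell_0&=\lceil3C_1\gamma k\rceil,& n_1&=\lfloor\lambda-3\nu-\ell_0n_0/k\rfloor .
\end{align*}
Since $\mu\lambda/\tau\le(\lambda/\tau)^2$ and $\gamma\le\sqrt{\gamma\lambda}$,
we have $\ell_0n_0/k=O(\omega)$ and $n_1=\lambda-O(\omega)$. The implied
constants depend only on $C_1$ and $C_2$. For large $C_9$ it follows that
$n_0\le\lambda$ and $C_6\nu\le n_1\le\lambda$.

Use $\ell_0$ chains of length $n_0$ and $\ell_1$ chains of length $n_1$, with
condensation matrices $V_0$ and $V_1$ of these depths. The chains occupy at most
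$\ell_0n_0+kn_1+3\nu k\le m$ indices. We require three events: the conclusion of
Lemma~\ref{lem:amp}; inequality \eqref{eq:rip} for $V_0\Phi$ with $s=2k$; and
the conclusion of Proposition~\ref{prop:key} for $V_1$ and every $\Phi_T$ with
$|T|=k$. The probability that one of them fails is at most
$e^{-m}+2e^{-3\gamma k}+e^{-3\gamma k}\le e^{-\gamma k}$.

Let $z\in\X_\tau$ and $q=\Q(\Phi z)$. The decoder first computes a minimizer
$z^\#$ of
\[
\|x\|_1\quad\text{subject to}\quad
\|V_0(\Phi x-q)\|_2\le4\mu\lambda L^{-n_0}\sqrt{\ell_0}.
\]
By Lemma~\ref{lem:chain}, $z$ is feasible. Theorem~\ref{thm:rip} then gives
$\|z-z^\#\|_2\le4C_2\mu\lambda L^{-n_0}<\tau/2$. Hence the set $T$ of positions
of the $k$ largest entries of $z^\#$, in absolute value, contains the support of
$z$. The decoder returns the vector supported in $T$ with
$\hat z_T=(V_1\Phi_T)^\dagger V_1q$. By Proposition~\ref{prop:key}(ii), the
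error is at most $\mu\lambda^2L^{C_6\nu-n_1}$. It remains to note that
$\mu\lambda^2\le(\lambda/\tau)^3\le L^{3\omega}$.
\end{proof}

\begin{remark}
With $\gamma=\lambda^{1-\alpha}$, the failure probability in both theorems is
$\exp(-m^{1-\alpha}k^\alpha)$. This is the confidence level at which \cite{KSY}
proves the rate $\lambda^{-\alpha(r-1/2)}$ for schemes of order $r$.

If $\tau\le1/(2\sqrt k)$, then $\X_\tau$ contains a $k$-dimensional cube of side
$1/(2\sqrt k)$. Comparing volumes shows that any encoding by $L^m$ words has
worst-case error at least $L^{-\lambda}/9$. So when $\omega=o(\lambda)$, the
exponent in Theorem~\ref{thm:fast} is optimal among all quantizers.
\end{remark}

\subsection{A lower bound for all noise-shaping schemes}
We now show that both exponents in Theorem~\ref{thm:cs} are sharp. The first
step is to bound the probability that a scheme distinguishes two nearby inputs.

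\begin{lemma}\label{lem:collide}
Let $\Q$ be a noise-shaping scheme, let $a,a'\in\R^m$ be fixed, and let $\phi$
be a standard Gaussian vector in $\R^m$. Then
\[
\P\big(\Q(\phi/2+a)\ne\Q(\phi/2+a')\big)\le L\,\|H^{-1}(a-a')\|_1 .
\]
\end{lemma}

\begin{proof}
Let $w,w'$ be the arguments of $Q$ in the two runs of \eqref{eq:rec}, and put
$u=H^{-1}(a-a')$. If the outputs agree before step $i$, then
$(w-w')_s=(a-a')_s+(G(w-w'))_s$ for all $s\le i$, and so $w_i-w_i'=u_i$. If they
first differ at step $i$, one of the $L-1$ thresholds of $Q$ therefore lies
between $w_i$ and $w_i-u_i$. This confines $w_i$ to a deterministic set of
measure at most $L|u_i|$. Given $\phi_1,\dots,\phi_{i-1}$, the variable $w_i$ is
Gaussian with variance $1/4$, so its density is less than one. Now sum over $i$.
\end{proof}

\begin{theorem}\label{thm:lower}
Let $\Phi$ be an $m\times N$ matrix with independent standard Gaussian entries,
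where $k\ge2$ and $m,N\ge2k$. Let $0\le\tau\le1/(4\sqrt k)$, and let $\Q$ be any
noise-shaping scheme with $L$ levels. With probability at least $1-1/m$, there
are $z,z'\in\X_\tau$ with $\Q(\Phi z)=\Q(\Phi z')$ and
\[
\|z-z'\|_2\ge L^{-2}m^{-16}
\min\big\{L^{-\frac m{2(k-1)}},\ \tau^{-1}L^{-\frac m{k-1}}\big\}.
\]
Every decoder errs by at least half this amount on $z$ or on $z'$.
\end{theorem}

\begin{proof}
Put $p=k-1$, and note that $m\ge4$. For $j\in\{p,2p\}$, let $\Psi_j$ consist of
columns $2,\dots,j+1$ of $\Phi$. Choose $x^{(j)}$ uniformly at random among the
unit vectors $x\in\R^j$ that minimize $\|H^{-1}\Psi_jx\|_2$. In the notation of
Proposition~\ref{prop:H},
\[
\|H^{-1}\Psi_jx^{(j)}\|_2=\sigma_j(H^{-1}\Psi_j)\le W_j\|\Psi_{2p}\|.
\]

We exclude two events, each of probability at most $1/(4m)$. First,
$\E\|\Psi_{2p}\|^2\le2pm\le m^2$, so $\|\Psi_{2p}\|\le m^2$ except with
probability $m^{-2}$. Second, $x^{(2p)}$ is uniformly distributed on the sphere
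by rotation invariance. A given coordinate of it lies in $[-s,s]$ with
probability at most $s\sqrt{2p}$. Hence all its coordinates exceed $m^{-4}$ in
absolute value, except with probability $m^{-5/2}$.

Set $t_j=(Lm^5W_j)^{-1}$, so that $t_p\le t_{2p}\le m^{-5}$. By
Proposition~\ref{prop:H}, $(W_pW_{2p})^p\le W_1\cdots W_{2p}\le m^{2p}L^m$.
Therefore
\begin{equation}\label{eq:product}
t_p\,t_{2p}\ge L^{-2}m^{-12}L^{-m/p}.
\end{equation}
Let $c\in\R^p$ have all entries equal to $1/(2\sqrt k)$, and write
$x^{(2p)}=(b,-b')$ with $b,b'\in\R^p$. Consider the following two pairs of
$k$-sparse vectors in the unit ball, padded with zeros:
\begin{align*}
z^{(p)}&=(\tfrac12,\ c+t_px^{(p)},\ 0),&
\tilde z^{(p)}&=(\tfrac12,\ c,\ 0),\\
z^{(2p)}&=(\tfrac12,\ t_{2p}b,\ 0),&
\tilde z^{(2p)}&=(\tfrac12,\ 0,\ t_{2p}b').
\end{align*}
They satisfy $\|z^{(j)}-\tilde z^{(j)}\|_2=t_j$, and they do not depend on the
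first column $\phi$ of $\Phi$. Condition on everything except $\phi$. By
Lemma~\ref{lem:collide}, the members of the pair with index $j$ receive
different words with probability at most
\[
L\sqrt m\;t_jW_jm^2=m^{-5/2}\le1/(4m).
\]
Thus, with probability at least $1-1/m$, neither excluded event occurs and the
scheme separates neither pair.

If $t_{2p}\ge m^4\tau$, the second pair lies in $\X_\tau$, and
\eqref{eq:product} gives $t_{2p}\ge L^{-1}m^{-6}L^{-m/(2p)}$. Otherwise
\eqref{eq:product} gives $t_p\ge L^{-2}m^{-16}\tau^{-1}L^{-m/p}$. In this case we
use the first pair, which lies in $\X_\tau$ because $t_p\le1/(4\sqrt k)$.
\end{proof}

If $k\to\infty$ and $\lambda/\log N\to\infty$, then $\log m=o(\lambda)$ and
$m/(k-1)=\lambda+o(\lambda)$. This proves Theorem~\ref{thm:introcs}(iii). Parts
(i) and (ii) are Theorems \ref{thm:cs} and \ref{thm:fast} with
$\gamma=\log(eN/k)$; when $\omega>\lambda/C_9$, the bound in (ii) exceeds one
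and $\hat z=0$ attains it.

\begin{remark}\label{rem:hard}
The same tools indicate why Theorem~\ref{thm:fast} has a size condition. Let
$\Phi$ be Gaussian with first column $\phi$, and let $1\le j<m$. Let $P$ project
onto the top $j$ right singular vectors of $H^{-1}$, so that
$\|H^{-1}(I-P)\|\le W_j\le mL^{m/j}$. Fix a $(k-1)$-sparse unit vector $x$ with
$x_1=0$, and put $t=m^{-3}L^{-1-m/j}$ and $z=(\frac12,0,\dots,0)+tx$. Since
$\E\|\Phi x\|_2\le\sqrt m$, Lemma~\ref{lem:collide} shows that
$\Q(\Phi z)=\Q(\phi/2+tP\Phi x)$ with probability at least $1-1/m$.

The right-hand side depends on $x$ only through $j$ Gaussian measurements. A
decoder with error $t/10$ on $\X_0$ thus recovers $x$ to within $1/10$ from
these measurements. For $j=o(k\log(N/k))$ we know of no efficient algorithm for
that task, even without quantization.
\end{remark}

\end{document}
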